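\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\curl}{\nabla\times}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
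\DeclareMathOperator{\dv}{div}

\title[Periodic solutions to the Maxwell--Bloch equations]{Time-periodic solutions to the Maxwell--Bloch equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the autonomous Maxwell--Bloch equations for a pumped two-level medium in a bounded, weakly absorbing dielectric body which is open to $\R^3$. Under explicit bounds on the pump and on the relaxation rates we prove that if the non-lasing state has a growing mode and no neutral one, then there is a nontrivial time-periodic outgoing solution. Its frequency is close to that of the atomic transition, and it is joined to a laser threshold by a continuum of such solutions. The body is arbitrary, the coefficients are only measurable, and the pump need not be close to a threshold. We use neither a reduction to finitely many modes nor the rotating wave approximation. The proof rests on an equivariant continuation theorem for noncompact maps, which also yields solutions to the single-mode equation of steady-state ab initio laser theory.
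\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

We are concerned with time-periodic solutions to the Maxwell--Bloch system
\begin{equation}\label{MB}
\left\{
\begin{aligned}
&\eps(x)\pa_tE+\sigma(x)E+\pa_t\re\rho=\curl H, &&\pa_tH=-\curl E,\\
&\pa_t\rho=-(\ga+i)\rho-iDE, &&\pa_tD=\nu(D_0(x)-D)+E\cdot\im\rho
\end{aligned}\right.
\end{equation}
in $\R\times\R^3$, the basic model of semiclassical laser theory \cite{Haken,Lamb}. Here $E,H\in\R^3$ are the electric and the magnetic field, $\rho\in\C^3$ is the atomic coherence, $\re\rho$ the polarization and $D\in\R$ the population inversion. The data are the permittivity $\eps$, the conductivity $\sigma$, the pump $D_0$ and the relaxation rates $\ga,\nu$. The speed of light and the frequency of the atomic transition have been scaled to $1$. A derivation can be found in \cite{Cerjan}.

The system is autonomous and has the stationary solution $E=H=\rho=0$, $D=D_0$, called the \emph{non-lasing state}. When the pump makes this state unstable, one expects a periodic field to appear which selects its own frequency and amplitude. The existence of periodic solutions to the Maxwell--Bloch equations has been discussed since the 1960s, see the account in \cite{Komech}, but the rigorous results known to us concern reduced models. If the field is replaced by one cavity mode, one obtains ordinary differential equations. In the rotating wave approximation these have explicit single-frequency solutions \cite{Haken}. Other periodic solutions have been found by averaging in \cite{CLV}, and Komech \cite{Komech} has constructed solutions with periodic Maxwell field, without smallness assumptions, when the pump is itself periodic in time. See also \cite{KK}, and \cite{FM} for a mean field quantum model. A local Hopf bifurcation theorem for hyperbolic systems in one space dimension, motivated by semiconductor lasers, is proved in \cite{KR}.

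In three dimensions the Cauchy problem has been solved in \cite{DR,Dumas}, convergence to stationary states has been studied in \cite{Jochmann}, and an attractor for a paraxial model has been obtained in \cite{XM}. In the physics literature the steady states of realistic lasers are computed from the steady-state ab initio laser theory (SALT) \cite{Esterhazy,TSC}, by numerical continuation from a threshold. Local bifurcation for related nonlinear eigenvalue problems is treated in \cite{DoRo}. We are not aware of an existence theorem for lasing solutions in a general three-dimensional cavity, either for \eqref{MB} or for SALT.

There are three difficulties. First, gain and loss destroy the variational structure which is available for lossless curl-curl problems \cite{BM,MSS}. Second, the Bloch equations do not smooth in $x$ and $\curl$ vanishes on all gradients, so the natural fixed point map is not compact. Third, a global branch of periodic solutions \cite{AY} may fail to reach a given pump because its period becomes unbounded.

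Let $\Om\subset\R^3$ be a bounded measurable set, write $|\cdot|_\infty$ for the norm of $L^\infty(\Om)$, and let $\eps_*(x)$ be the least eigenvalue of $\eps(x)$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $\eps$, $\sigma$, $D_0$ are real, bounded and measurable, and $\eps(x)$ is a symmetric, uniformly positive definite $3\times3$ matrix. Outside $\Om$ we have $\eps=I$ and $\sigma=D_0=0$, and in $\Om$ we have $\sigma\ge\sigma_0$ for some $\sigma_0>0$.
\item[(A2)] $0<\nu\le2\ga\le1/4$.
\item[(A3)] $\kappa:=2\ga^{-1}|D_0/\eps_*|_\infty<1$.
\item[(A4)] $\delta:=\big(14\ga\,|D_0/\sigma|_\infty\big)^{1/2}\le1/2$.
\end{itemize}
The inequality $\nu\le2\ga$ is the usual physical constraint on the relaxation rates, and $\nu/\ga$ may be arbitrarily small. The atomic susceptibility at frequency $1$ has modulus about $|D_0|/(2\ga)$, so (A3) keeps it below a quarter of the permittivity. Gain compensates absorption when $D_0\approx2\ga\sigma$, and (A4) admits pumps up to $1/(112\ga^2)$ times this value. Since $\ga$ is small in practice, we are not confined to a neighbourhood of the threshold. The pump may change sign.

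Let $\HH:=\{z\in\C\setminus\{0\}:\im z\ge0\}$. Linearizing \eqref{MB} at the non-lasing state and taking $E=e^{-izt}e(x)$, we arrive at
\begin{equation}\label{mode}
\curl\curl e=z^2\Big(\eps+\frac{i\sigma}z+\chi(z)D_0\Big)e,\qquad \chi(z):=\frac1{(z+i\ga)^2-1}.
\end{equation}
A field $e$ is called \emph{outgoing} at $z\in\HH$ if it is square integrable, in the case $\im z>0$, or if it satisfies the Silver--M\"uller radiation condition, in the case of real $z$. A nontrivial outgoing solution to \eqref{mode} is a \emph{growing mode} if $\im z>0$ and a \emph{neutral mode} if $z$ is real. A pump which admits a neutral mode is a \emph{threshold}.

A \emph{lasing solution} of frequency $\om>0$ is a distributional solution to \eqref{MB} with $E,H\in L^2_{loc}$, $\rho,D\in L^\infty$ and $E\ne0$, such that
\[
(E,H,\rho,D)(t+\pi/\om)=(-E,-H,-\rho,D)(t)
\]
and the coefficient of $e^{-ik\om t}$ in the Fourier series of $E$ is outgoing at $k\om$ for each $k$. Its \emph{profile} is the function $u(s,x):=E(s/\om,x)$ in $L^2((0,2\pi)\times\Om,\R^3)$.

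\begin{Th}\label{ThMain}
Suppose that (A1)--(A4) hold and there is a growing mode. Then:

(a) If $D_0$ is not a threshold, \eqref{MB} has a lasing solution. Its frequency satisfies $|\om-1|<\delta$ and its minimal period is $2\pi/\om$.

(b) In any case there is a compact connected set
\[
\mathcal C\subset(0,1]\times(1-\delta,1+\delta)\times L^2((0,2\pi)\times\Om,\R^3)
\]
of triples $(\la,\om,u)$ which contains a point with $u=0$ and a point with $\la=1$. If $(\la,\om,u)\in\mathcal C$ and $u\ne0$, then $u$ is the profile of a lasing solution of frequency $\om$ for the pump $\la D_0$. If $u=0$, this pump has a neutral mode of frequency $\om$.
\end{Th}

No simplicity or transversality of modes is required. In Section \ref{sec:spec} we show that thresholds form a null set of parameters, give examples with growing modes, and extend the theorem to a class of lossless media. We do not prove that the solutions are stable, and we give no lower bound for the power they emit.

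For the proof we write \eqref{MB} as a fixed point equation for the profile. The Helmholtz decomposition splits the Maxwell solution operator into a compact part and a part with values in the gradient fields. As in the variational works \cite{BM,MSS}, compactness is restored because the gradient part is determined by the rest through a monotone problem. Here that problem is a contraction, thanks to a Lipschitz estimate for the Bloch equations which is uniform in the size of the field and in $\nu$. A second estimate shows that an arbitrarily strong field draws little power from the atoms unless $\om$ is close to $1$, and this confines the period. Both are proved in Section \ref{sec:bloch}. Finally, saturation switches the gain off for large fields, and the growing modes obstruct an equivariant deformation from small fields to large ones.

The last step belongs to the theory of global Hopf bifurcation and of the $S^1$-degree \cite{AY,IV}, extended to condensing maps in \cite{KWX}. In Section \ref{sec:abstract} we give a direct proof of the version we need. It applies to the SALT equation as well, with arbitrary $\ga$ and arbitrarily small absorption; see Section \ref{sec:salt}.

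\section{Preliminaries and functional setting}\label{sec:prelim}

Throughout, $C$ denotes various positive constants. We assume (A1) in this section.

Let $\phi_z(x):=e^{iz|x|}/(4\pi|x|)$. If $z\in\HH$ and $f\in L^2(\R^3,\C^3)$ has compact support, then
\[
\cG(z)f:=(z^2+\nabla\dv)(\phi_z*f)
\]
is the unique outgoing solution to $\curl\curl e-z^2e=z^2f$, see \cite[Chapter 6]{CK}. For each ball $B$ and $f$ supported in $B$ we have, by \cite[Theorem 3.1]{DZ},
\begin{equation}\label{free}
\|\phi_z*f\|_{H^j(B)}\le C_B(1+|z|)^{j-1}\|f\|_{L^2},\qquad j=0,1,2,\quad\im z\ge0.
\end{equation}

Let $X:=L^2(\Om,\C^3)$ with the norm $\|e\|^2:=\int_\Om\eps_*|e|^2\,dx$. We extend elements of $X$ by zero and put $G(z)f:=(\cG(z)f)|_\Om$ for $f\in X$. Let $\Pi$ be the orthogonal projection of $L^2(\R^3,\C^3)$ onto the closure $\cW$ of $\{\nabla\varphi:\varphi\in C_0^\infty\}$. Then $\cG(0)=-\Pi$. The kernel of $G(z)-G(0)$ is entire in $z$ and is $O(|x-y|^{-1})$, so $G$ is an entire operator function and $G(z)-G(0)$ is compact. With $q(z):=\eps-I+i\sigma/z$ and $p\in X$, the outgoing solutions to
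\begin{equation}\label{passive}
\curl\curl e=z^2\big((\eps+i\sigma/z)e+p\big)
\end{equation}
correspond, by restriction to $\Om$, to the solutions of $e=G(z)(q(z)e+p)$ in $X$.

\begin{Lem}\label{LemS}
Let $z\in\HH$.

(a) $A_0(z):=I-G(0)q(z)$ is invertible, and $S_0(z):=A_0(z)^{-1}G(0)$ satisfies $\|S_0(z)p\|\le\|p/\eps_*\|$.

(b) $A(z):=I-G(z)q(z)$ is invertible. The operator $S(z):=A(z)^{-1}G(z)$ is holomorphic in a neighbourhood of $\HH$, and $S(z)-S_0(z)$ is compact.

(c) If $e=S(z)p$, then
\begin{equation}\label{energy}
\int_\Om(\eps_*\im z+\sigma)|e|^2\,dx\le-\im\Big(z\int_\Om p\cdot\bar e\,dx\Big).
\end{equation}
In particular, $\|S(z)\|\le C|z|$.
\end{Lem}

\begin{proof}
(a) Since $\re(i/z)\ge0$, the Lax--Milgram lemma provides a unique $w\in\cW$ with $\Pi((\eps+i\sigma/z)w+p)=0$. Testing with $w$ gives $\int_{\R^3}\eps_*|w|^2\le\int_\Om|p||w|$, so $\|w|_\Om\|\le\|p/\eps_*\|$. The equation for $w$ can be written $w=-\Pi(qw+p)$. Hence $e=G(0)(qe+p)$ has exactly one solution, namely $e=w|_\Om=:S_0p$. Thus $A_0$ is injective, and $I+S_0q$ is its right inverse.

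(b), (c) $A(z)$ is a compact perturbation of $A_0(z)$ and therefore has index $0$. Let $\im z>0$ and let $e$ be an outgoing solution to \eqref{passive}. Then $e,\curl e\in L^2$, and multiplying by $\bar e/z$ we get
\[
\frac1z\int_{\R^3}|\curl e|^2=z\int_{\R^3}\eps e\cdot\bar e+i\int_\Om\sigma|e|^2+z\int_\Om p\cdot\bar e.
\]
The imaginary part yields \eqref{energy}. Taking $p=0$ we see that $A(z)$ is injective, hence invertible, and $\|S(z)\|\le C|z|$. So $A(z)^{-1}=I+S(z)q(z)$ stays bounded as $z$ approaches a real point $\om\neq0$. It follows that $A(\om)$ is invertible, and \eqref{energy} extends to $z=\om$ by continuity. Finally, $A^{-1}-A_0^{-1}=A^{-1}(A_0-A)A_0^{-1}$ is compact, and so is $S-S_0$.
\end{proof}

Consequently, the pump $\la D_0$ has a mode at $z$ if and only if $I-\la\chi(z)S(z)D_0$ is not injective. If $e$ is a mode at $z$, then $\bar e$ is a mode at $-\bar z$. We also note that
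\begin{equation}\label{chi}
\chi(z)=\frac12\Big(\frac1{z+i\ga-1}-\frac1{z+i\ga+1}\Big),\qquad
|\chi(z)|\le\min\Big\{\frac1\ga,\frac C{|z|^2}\Big\}\quad\text{for }z\in\HH.
\end{equation}

Denote the mean of a periodic function by $\langle\cdot\rangle$ and let $\KK:=\{1,3,5,\dots\}$. A real field $u\in L^2((\R/2\pi\mathbb Z)\times\Om,\R^3)$ with $u(s+\pi,x)=-u(s,x)$ has an expansion $u=\sqrt2\re\sum_{k\in\KK}u_ke^{-iks}$. In this way we identify the space of such fields with
\[
\cX:=\ell^2(\KK,X),\qquad\|u\|^2=\sum_{k\in\KK}\|u_k\|^2=\int_\Om\eps_*\langle|u|^2\rangle\,dx.
\]
Translations in $s$ define the action $(\theta*u)_k=e^{ik\theta}u_k$ of $S^1$ on $\cX$.

\section{An equivariant continuation theorem}\label{sec:abstract}

In this section $X$ is any separable complex Hilbert space, $\KK$ is any set of positive integers, and $S^1$ acts on $\cX=\ell^2(\KK,X)$ as above. The unit sphere is denoted by $\Sp$.

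Let $M$ be a metric space. We call $\Phi:M\times\cX\to\cX$ \emph{admissible} if $\Phi=\Phi_0+\Phi_1$, where both maps are continuous, the maps $\Phi_0(p,\cdot)$ have a common Lipschitz constant $\kappa<1$, and $\Phi_1(M_0\times B)$ is relatively compact whenever $M_0$ is compact and $B$ is bounded.

Let $\cD\subset\{\im z\ge0\}$ be the closed half-disc with diameter $[a,b]\subset\R$, and let $\pa^+\cD$ be its closed semicircle. We consider the equation
\begin{equation}\label{FP}
u=\la F(\om,r,u),\qquad\om\in[a,b],\quad\la\in[0,1],\quad r\ge0,\quad u\in\Sp,
\end{equation}
under the following conditions.
\begin{itemize}
\item[(I1)] $F$ is admissible, with $M=[a,b]\times[0,\infty)$, and equivariant in $u$.
\item[(I2)] $F(\om,0,u)=T(\om)u$, where $(T(z)u)_k=T_k(z)u_k$. The maps $T_k:\cD\to\mathcal L(X)$ are continuous and holomorphic in the interior, and $(z,u)\mapsto T(z)u$ is admissible with $M=\cD$.
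\item[(I3)] There is $R>0$ such that \eqref{FP} has no solution with $\om\in\{a,b\}$ or $r\ge R$.
\item[(I4)] $I-\la T(z)$ is injective for $z\in\pa^+\cD$ and $\la\in[0,1]$.
\item[(I5)] $I-T(z_0)$ is not injective for some $z_0\in\cD$.
\end{itemize}

\begin{Th}\label{ThAbs}
If (I1)--(I5) hold, then the set $\cZ$ of solutions $(\om,\la,r,u)$ to \eqref{FP} is compact, and it has a connected component which meets both $\{r=0\}$ and $\{\la=1\}$.
\end{Th}

We need two lemmas.

\begin{Lem}\label{LemComp}
Let $\Phi$ be admissible and let $\pi_n$ be orthogonal projections in $\cX$ converging strongly to $I$. If $p_n\to p$, $(u_n)$ is bounded and $u_n-\pi_n\Phi(p_n,u_n)\to0$, then a subsequence of $(u_n)$ converges to a solution of $u=\Phi(p,u)$.
\end{Lem}

\begin{proof}
We may assume $\Phi_1(p_n,u_n)\to y$. Let $u$ be the fixed point of the contraction $\Phi_0(p,\cdot)+y$. Then
\[
\|u_n-u\|\le\kappa\|u_n-u\|+\big\|\pi_n\big(\Phi_0(p_n,u)+\Phi_1(p_n,u_n)\big)-u\big\|+o(1).
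\]
The second term on the right tends to $0$, so $u_n\to u$ and $u=\Phi(p,u)$.
\end{proof}

The next lemma is a form of a known obstruction in $S^1$-degree theory, cf.\ \cite{IV}. Let $V=\bigoplus_kV_k\ne\{0\}$ be a finite-dimensional unitary representation of $S^1$ in which $\theta$ acts on $V_k$ as $e^{ik\theta}$, $k\ge1$. Let $\Sp_V$ be its unit sphere and let $Q$ be homeomorphic to a closed disc, with an orientation of $\pa Q$.

\begin{Lem}\label{LemTop}
Let $M:=Q\times[0,R]\times\Sp_V$, with points $(p,r,v)$. Let $f:M\to V$ be continuous and equivariant and let $\psi:M\to\R$ be continuous and invariant. Suppose that
\begin{itemize}
\item[(i)] $\psi=0$ if $p\in\pa Q$ or $r=R$;
\item[(ii)] $f\ne0$ on $\{\psi=1/2\}$ and on $\{r=0,\ \psi\le1/2\}$;
\item[(iii)] for $p\in\pa Q$, $f(p,0,\cdot)=\bigoplus_kL_k(p)$ with $L_k(p)\in GL(V_k)$, and the winding numbers $m_k$ of $\det L_k$ along $\pa Q$ are nonnegative.
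\end{itemize}
Then all $m_k$ vanish.
\end{Lem}

\begin{proof}
We may assume that $Q$ is the unit disc. Choose unitary coordinates $v_1,\dots,v_n$ with weights $k_1,\dots,k_n$, and let $\xi$ be the vector field generating the action. It has no zeros on $\Sp_V$. The form
\[
\alpha_V:=\frac{\sum_j\im(\bar v_j\,dv_j)}{\sum_jk_j|v_j|^2}
\]
on $V\setminus\{0\}$ is invariant and $\alpha_V(\xi)=1$, hence $\iota_\xi d\alpha_V=0$. It is the radial pull-back of a form on $\Sp_V$, so $(d\alpha_V)^n=0$. On $\Sp_V$ it is a positive multiple of the standard contact form, so $\alpha_V\wedge(d\alpha_V)^{n-1}$ is a volume form there.

Let $N$ be a manifold and $g:N\times\Sp_V\to V$ a smooth equivariant map. Let $\alpha$ be the pull-back of $\alpha_V$ under the projection onto $\Sp_V$. On $\{g\ne0\}$ put $\beta:=g^*\alpha_V$ and
\[
\Theta_g:=\beta\wedge\alpha\wedge\Sigma,\qquad\Sigma:=\sum_{j=0}^{n-1}(d\beta)^j\wedge(d\alpha)^{n-1-j}.
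\]
Since $(d\beta-d\alpha)\wedge\Sigma=(d\beta)^n-(d\alpha)^n=0$, we have $d\Theta_g=(\alpha-\beta)\wedge d\alpha\wedge\Sigma$. Therefore
\begin{equation}\label{horiz}
\iota_\xi d\Theta_g=0.
\end{equation}
A form of top degree which is annihilated by $\iota_\xi$ vanishes, so $d\Theta_g=0$ if $\dim N=2$. By Stokes' theorem, $J(g):=\int_{\pa Q\times\Sp_V}\Theta_g$ is then invariant under equivariant homotopies of maps $g:\pa Q\times\Sp_V\to V\setminus\{0\}$. Continuous homotopies are allowed here, since they can be approximated by smooth ones and averaged over $S^1$.

The loop $L_k$ is homotopic in $GL(V_k)$ to $\mathrm{diag}(e^{im_k\vartheta},1,\dots,1)$, where $\vartheta$ is the angle on $\pa Q$. For $g(\vartheta,v)=(e^{il_j\vartheta}v_j)_j$ we have $\beta=\alpha+h\,d\vartheta$ with $h=\sum l_j|v_j|^2/\sum k_j|v_j|^2$, and hence
\[
\Theta_g=n\,h\,d\vartheta\wedge\alpha\wedge(d\alpha)^{n-1}.
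\]
Thus $J(g)\ne0$ if all $l_j\ge0$ and one of them is positive. It remains to show that $J$ vanishes on the homotopy class of $f|_{\pa Q\times\{0\}\times\Sp_V}$.

Let $M_0:=M\cap\{r=0\}$. By (i), (ii) and compactness there is a smooth invariant function $\zeta$ on $M$ which vanishes near $\{p\in\pa Q\}\cup\{r=R\}$, such that $f\ne0$ on $\operatorname{supp}d\zeta$ and on $M_0\cap\operatorname{supp}(1-\zeta)$. After a small equivariant perturbation, $f$ is smooth. The form $d\zeta\wedge\Theta_f$ extends by zero to a smooth form on $M$. Its differential has top degree and is annihilated by $\iota_\xi$ according to \eqref{horiz}, so it vanishes. Stokes' theorem gives $\int_{M_0}d\zeta\wedge\Theta_f=0$. On $M_0$ the form $(1-\zeta)\Theta_f$ is smooth and has differential $-d\zeta\wedge\Theta_f$. Applying Stokes' theorem once more, we obtain $\int_{\pa M_0}\Theta_f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThAbs}]
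The maps $\la F$ and $\la T$ are admissible, with $\la\in[0,1]$ as an additional parameter. By (I3) and Lemma \ref{LemComp} with $\pi_n=I$, $\cZ$ is compact. Suppose no component is as claimed. By Whyburn's lemma \cite[Chapter I]{Whyburn}, $\cZ$ is then the union of disjoint compact sets $\cZ_0\supset\cZ\cap\{r=0\}$ and $\cZ_1\supset\cZ\cap\{\la=1\}$. They are invariant because orbits are connected.

Let $Q:=[a,b]\times[0,1]$ and let $Y$ be the part of $Q\times[0,R]\times\Sp$ where $(\om,\la)\in\pa Q$ or $r=R$. There are no solutions with $\la=0$, so by (I3), $\cZ_0$ has a positive distance $d$ from $Y\cup\cZ_1$. Put $\psi:=\max\{0,1-\dist(\cdot,\cZ_0)/d\}$, with $\psi:=0$ if $\cZ_0=\emptyset$.

Choose finite-dimensional subspaces $X_1\subset X_2\subset\cdots$ with dense union in $X$, and let $\pi_n$ be the orthogonal projection onto $V^n:=\bigoplus_{k\in\KK,\,k\le n}X_n$. Define
\[
f_n(\om,\la,r,v):=v-\la\pi_nF(\om,r,v),\qquad v\in V^n\cap\Sp.
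\]
By Lemma \ref{LemComp}, each sequence of zeros of $f_n$ with $n\to\infty$ accumulates at a point of $\cZ$. Since $\psi=1$ on $\cZ_0$ and $\psi=0$ on $\cZ_1$, conditions (i) and (ii) of Lemma \ref{LemTop} hold for large $n$.

Our assumption implies that $\cZ$ has no point with $r=0$ and $\la=1$. Together with (I4), this shows that $I-\la T(z)$ is injective on the compact set
\[
\Lambda:=(\pa^+\cD\times[0,1])\cup([a,b]\times\{1\}).
\]
Using Lemma \ref{LemComp} again, we find $c>0$ such that for large $n$
\begin{equation}\label{lower}
\|v-\la\pi_nT(z)v\|\ge c\|v\|\quad\text{for all }v\in V^n
\end{equation}
whenever $(z,\la)\in\Lambda$. Let $L_k(z,\la)$ be the $k$-th block of $I-\la\pi_nT(z)$ on $V^n$. Its determinant equals $1$ for $\la=0$ and has no zeros on $\Lambda$. Orient $\pa Q$ so that $[a,b]\times\{1\}$ is traversed from $a$ to $b$. The change of $\arg\det L_k$ along the other three sides is the same as along $\pa^+\cD\times\{1\}$. Hence the winding number $m_k$ is the number of zeros of $\det L_k(\cdot,1)$ in $\cD$. In particular $m_k\ge0$, and Lemma \ref{LemTop} gives $m_k=0$ for all $k$.

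Thus the inverses $L_k(\cdot,1)^{-1}$ are holomorphic in the interior of $\cD$. By the maximum principle, \eqref{lower} holds for $\la=1$ and all $z\in\cD$. Taking $z=z_0$ and $v=\pi_nu$, where $0\ne u=T(z_0)u$, and letting $n\to\infty$, we reach a contradiction.
\end{proof}

\section{Properties of the Bloch equations}\label{sec:bloch}

Assume (A2). Let $\om\ge1/2$, so that $\tau:=\pi/\om\le2\pi$, and let $E\in L^2_{loc}(\R,\R^3)$ satisfy $E(t+\tau)=-E(t)$. Substituting $(\rho,D)=D_0(\varrho,N)$ in the second line of \eqref{MB}, we are led to
\begin{equation}\label{Bloch}
\dot\varrho=-(\ga+i)\varrho-iNE,\qquad\dot N=\nu(1-N)+E\cdot\im\varrho.
\end{equation}
We write $[f]:=\langle|f|^2\rangle^{1/2}$ and $\Delta(\om):=\min\{|\om-1|,1/2\}$.

\begin{Lem}\label{LemBloch}
(a) System \eqref{Bloch} has a unique $2\tau$-periodic solution $b=(\varrho,N)$. It satisfies $|b|\le1$ and $b(t+\tau)=(-\varrho(t),N(t))$. In the variable $s=\om t$ it depends continuously, in the supremum norm, on $\om$ and on $E\in L^2(0,2\pi)$.

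(b) If $\tilde b=(\tilde\varrho,\tilde N)$ corresponds to $\tilde E$ and the same $\om$, then $[\varrho-\tilde\varrho]\le2\ga^{-1}[E-\tilde E]$.

(c) If $\om\ne1$, then $|\langle E\cdot\re\dot\varrho\rangle|\le(4\pi+\frac12)\,\ga\,\Delta(\om)^{-2}[E]^2$.
\end{Lem}

\begin{proof}
(a) The system is affine in $b$, and the terms containing $E$ are skew-symmetric. So the period map is a contraction with constant $e^{-2\tau\min\{\ga,\nu\}}$, and by Gronwall's inequality it depends continuously on the data. This gives existence, uniqueness and continuity, and the symmetry follows from uniqueness. Since $\nu\le2\ga$,
\[
\frac d{dt}|b|^2=-2\ga|\varrho|^2+2\nu N(1-N)\le\nu(1-|b|^2),
\]
and periodicity implies $|b|\le1$. Put $\mu:=\langle N\rangle$. Taking the mean of the equality above we obtain
\begin{equation}\label{mean}
\ga[\varrho]^2+\nu[N-\mu]^2=\nu\mu(1-\mu).
\end{equation}
As $b=0$ is not a solution, $0<\mu\le1$. Moreover, $[\varrho]\le\frac12(\nu/\ga)^{1/2}\le1/\sqrt2$.

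(b) Let $e:=E-\tilde E\ne0$ and $\beta=(\beta_1,\beta_2):=b-\tilde b$. Subtracting the equations gives
\begin{equation}\label{diff}
\frac12\frac d{dt}|\beta|^2=-\ga|\beta_1|^2-\nu\beta_2^2-\tilde N\,e\cdot\im\beta_1+\beta_2\,e\cdot\im\tilde\varrho.
\end{equation}
Since $|\tilde b|\le1$, this implies $\frac d{dt}|\beta|\le|e|$ a.e. The function $|\beta|$ is $\tau$-periodic, so $\max|\beta|\le[\beta]+\tau[e]$. Let $W^2:=\ga[\beta_1]^2+\nu[\beta_2]^2$. Then $\nu[\beta]^2\le2W^2$, and the mean of \eqref{diff} yields
\[
W^2\le[e][\beta_1]+[e][\tilde\varrho]\big([\beta]+\tau[e]\big)\le\Big(1+\frac1{\sqrt2}\Big)\frac{[e]W}{\sqrt\ga}+\frac\tau{\sqrt2}[e]^2.
\]
Hence $y:=\sqrt\ga\,W/[e]$ satisfies $y^2\le(1+1/\sqrt2)y+\ga\tau/\sqrt2$. As $\ga\tau/\sqrt2\le\pi/(4\sqrt2)<2-\sqrt2$, we get $y\le2$. Therefore $[\beta_1]\le W/\sqrt\ga\le2[e]/\ga$.

(c) Write $\Delta=\Delta(\om)$ and $m:=\max|N|\le1$. The function $NE$ contains only the harmonics $e^{-ik\om t}$ with odd $k\in\mathbb Z$, and the corresponding Fourier coefficients satisfy
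\begin{equation}\label{fourier}
\varrho_k=\frac{(NE)_k}{k\om-1+i\ga}.
\end{equation}
For odd $k$ we have $|k\om-1|\ge\Delta$, so $[\varrho]\le m[E]/\Delta$. Next, $\re\dot\varrho=\im\varrho-\ga\re\varrho$, and the mean of the equation for $N$ gives
\[
-\langle E\cdot\re\dot\varrho\rangle=\ga\langle E\cdot\re\varrho\rangle+\nu(1-\mu).
\]
The first term on the right is at most $\ga[E]^2/\Delta\le\frac12\ga[E]^2/\Delta^2$ in absolute value. It remains to show that
\begin{equation}\label{deplete}
\nu(1-\mu)\le4\pi\ga[E]^2/\Delta^2.
\end{equation}
If $[E]^2\ge\Delta/(4\pi)$, this follows from $\nu\le2\ga\le8\pi\ga[E]^2/\Delta$ and $\Delta\le1/2$.

Suppose $[E]^2<\Delta/(4\pi)$. The function $h:=E\cdot\im\varrho$ is $\tau$-periodic and
\[
N(t)-1=\int_0^\tau g(s)h(t-s)\,ds,\qquad g(s):=\frac{e^{-\nu s}}{1-e^{-\nu\tau}}.
\]
We obtain $N-\mu$ by replacing $g$ with $g-\tau^{-1}\int_0^\tau g$. The oscillation of $g$ on $[0,\tau]$ equals $1$, so
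\[
|N-\mu|\le\tau\langle|h|\rangle\le2\pi m[E]^2/\Delta\le m/2.
\]
Thus $m\le2\mu$ and $[N-\mu]^2\le\pi m^2[E]^2/\Delta$. Now \eqref{mean} gives
\[
\nu\mu(1-\mu)\le\ga m^2[E]^2\Big(\frac1{\Delta^2}+\frac{2\pi}\Delta\Big)\le(1+\pi)\frac{\ga m^2[E]^2}{\Delta^2}.
\]
Since $m^2\le m\le2\mu$ and $2+2\pi<4\pi$, \eqref{deplete} follows.
\end{proof}

Now assume also (A1) and (A3). For $\om\ge1/2$, $r\ge0$ and $u\in\cX$ we solve \eqref{Bloch} at a.e.\ $x\in\Om$ with $E(t)=ru(\om t,x)$, and regard $\varrho$ and $N$ as functions of $(s,x)$. Then $Nu\in\cX$, and we define $\cP=\cP(\om,r,u)\in\cX$ by
\begin{equation}\label{defP}
\cP_k:=\chi(k\om)D_0(Nu)_k,\qquad k\in\KK.
\end{equation}
By \eqref{fourier} and \eqref{chi}, $r\cP=D_0\re\varrho$. So $\cP$ is the polarization induced by $ru$, divided by $r$. If $r=0$, then $N=1$.

\begin{Prop}\label{PropP}
The map $(\om,r,u)\mapsto Nu\in\cX$ is continuous and equivariant, and $\|Nu\|\le\|u\|$. Moreover:
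\begin{itemize}
\item[(i)] $\|(\cP(\om,r,u)-\cP(\om,r,v))/\eps_*\|\le\kappa\|u-v\|$;
\item[(ii)] $r\|\om\pa_s\cP\|\le C$;
\item[(iii)] if $\om\ne1$, then
\[
\Big|\int_\Om\langle u\cdot\om\pa_s\cP\rangle\,dx\Big|\le\frac{(4\pi+\frac12)\ga}{\Delta(\om)^2}\int_\Om|D_0|\langle|u|^2\rangle\,dx.
\]
\end{itemize}
\end{Prop}

\begin{proof}
Let $(\om_n,r_n,u_n)\to(\om,r,u)$. Along a subsequence, $u_n(\cdot,x)\to u(\cdot,x)$ in $L^2(0,2\pi)$ for a.e.\ $x$, so $N_n\to N$ a.e.\ by Lemma \ref{LemBloch}(a). As $|N_n|\le1$, dominated convergence gives $N_nu_n\to Nu$. Equivariance follows from the uniqueness in Lemma \ref{LemBloch}(a).

By \eqref{chi} and \eqref{defP}, $\cP$ and $\pa_s\cP$ are continuous as well. So it suffices to prove (i)--(iii) for $r>0$. Then (i) and (iii) follow from Lemma \ref{LemBloch}(b),(c) applied at each $x$, and (ii) follows from $|\re\dot\varrho|\le2$.
\end{proof}

\section{Proof of Theorem \ref{ThMain}}

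Since there is a growing mode, $D_0\ne0$ by Lemma \ref{LemS}, and so $\delta>0$. We shall apply Theorem \ref{ThAbs} with $[a,b]=[1/2,3/2]$ and
\[
F(\om,r,u)_k:=S(k\om)\cP(\om,r,u)_k,\qquad T_k(z):=\chi(kz)S(kz)D_0.
\]
Note that $F$ is defined for all $\om\ge1/2$ and that $rF(\om,r,u)=F(\om,1,ru)$.

\begin{Lem}\label{LemLin}
If $z\in\HH$, $\re z\ge0$, $|z-1|\ge1/2$ and $\la\in[0,1]$, then $I-\la\chi(z)S(z)D_0$ is injective.
\end{Lem}

\begin{proof}
Write $z=\xi+i\eta$ and $d_\pm:=|z+i\ga\pm1|$. From \eqref{chi} we compute
\[
-\im(z\chi(z))=\frac{\eta+\ga\xi}{2d_-^2}+\frac{\eta-\ga\xi}{2d_+^2}.
\]
Here $d_+\ge d_-\ge1/2$ and $\xi\le1+d_-\le3d_-$, hence $0\le-\im(z\chi(z))\le4\eta+3\ga$. If $e=\la\chi(z)S(z)D_0e$, then \eqref{energy} gives
\[
\int_\Om(\eta\eps_*+\sigma)|e|^2\,dx\le(4\eta+3\ga)\int_\Om|D_0||e|^2\,dx.
\]
By (A2)--(A4), $4|D_0|\le\eps_*$ and $56\ga|D_0|\le\sigma$. So $e=0$.
\end{proof}

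\begin{Lem}\label{LemNonlin}
If $\om\ge1/2$, $\la\in[0,1]$, $\|u\|=1$ and $u=\la F(\om,r,u)$, then $|\om-1|<\delta$ and $r\le C$.
\end{Lem}

\begin{proof}
We apply \eqref{energy} to each $u_k$ and sum over $k$. If $\om\ne1$, Proposition \ref{PropP}(iii) and (A4) give
\[
\int_\Om\sigma\langle|u|^2\rangle\,dx\le-\la\int_\Om\langle u\cdot\om\pa_s\cP\rangle\,dx\le\frac{4\pi+\frac12}{14}\,\frac{\delta^2}{\Delta(\om)^2}\int_\Om\sigma\langle|u|^2\rangle\,dx.
\]
Thus $\Delta(\om)<\delta\le1/2$, that is, $|\om-1|<\delta$. Since $\|S(k\om)\|\le Ck\om$, we also have $1\le C\|\om\pa_s\cP\|$, and $r\le C$ by Proposition \ref{PropP}(ii).
\end{proof}

\begin{Prop}\label{PropI}
Conditions (I1)--(I5) hold.
\end{Prop}

\begin{proof}
Write $F=\Phi_0+\Phi_1$, where
\[
(\Phi_0)_k:=S_0(k\om)\cP_k,\qquad(\Phi_1)_k:=(S(k\om)-S_0(k\om))\cP_k.
\]
Each component is continuous. By Lemma \ref{LemS}, \eqref{chi} and \eqref{defP}, the $k$-th components have norm at most $Ck^{-1}\|(Nu)_k\|$. So the tails of both series are small, uniformly for bounded $u$, and $\Phi_0,\Phi_1$ are continuous. For each $k$, the operator $S(k\om)-S_0(k\om)$ is compact and norm continuous in $\om$. Hence $\Phi_1$ maps bounded sets into relatively compact ones. By Lemma \ref{LemS}(a) and Proposition \ref{PropP}(i), $\Phi_0$ has Lipschitz constant $\kappa$ in $u$. This proves (I1). The same splitting proves (I2), because $\|\chi(kz)S_0(kz)D_0\|\le\kappa/2$ for $z\in\cD$.

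Condition (I3) follows from Lemma \ref{LemNonlin}. If $z\in\pa^+\cD$, then $|kz-1|\ge1/2$ for all $k\in\KK$, so Lemma \ref{LemLin} gives (I4). Finally, there is a growing mode at some $z_0$ with $\re z_0\ge0$. By Lemma \ref{LemLin}, $z_0\in\cD$, and (I5) holds.
\end{proof}

\begin{Lem}\label{LemSol}
If $\om\ge1/2$, $\la\in[0,1]$ and $0\ne u=\la F(\om,1,u)$, then $u$ is the profile of a lasing solution for the pump $\la D_0$, with minimal period $2\pi/\om$.
\end{Lem}

\begin{proof}
Let $(\rho,D):=\la D_0(\varrho,N)$ in $\Om$ and $(\rho,D):=0$ elsewhere, where $(\varrho,N)$ corresponds to $r=1$. The polarization $\re\rho$ has the coefficients $p_k=\la\cP(\om,1,u)_k$, and $\sum k^4\|p_k\|^2<\infty$ by \eqref{chi}. Since $u_k=S(k\om)p_k$, the fields $f_k:=q(k\om)u_k+p_k$ satisfy $\sum k^2\|f_k\|^2<\infty$. Put
\[
e_k:=\cG(k\om)f_k,\qquad h_k:=\frac{\curl e_k}{ik\om}=-ik\om\,\curl(\phi_{k\om}*f_k).
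\]
Then $e_k$ is the outgoing solution to \eqref{passive} with $z=k\om$ and $p=p_k$, and $e_k|_\Om=u_k$. By \eqref{free}, $\|e_k\|_{L^2(B)}+\|h_k\|_{L^2(B)}\le C_Bk\|f_k\|$ for each ball $B\supset\Om$. So the series
\[
(E,H):=\sqrt2\re\sum_{k\in\KK}(e_k,h_k)e^{-ik\om t}
\]
converges in $L^2_{loc}$. The Maxwell equations in \eqref{MB} hold term by term, and the Bloch equations hold by construction.

Let $j$ be the greatest common divisor of the indices $k$ with $u_k\ne0$. Then $j$ is odd, and $v(s):=u(s/j)$ solves $v=\la F(j\om,1,v)$ in $\cX$. Lemma \ref{LemNonlin}, applied to $v/\|v\|$ with $r=\|v\|$, gives $j\om<3/2$. Hence $j=1$ and the period is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
By Proposition \ref{PropI} and Theorem \ref{ThAbs}, the solution set of \eqref{FP} has a compact component which meets $\{r=0\}$ and $\{\la=1\}$. Let $\mathcal C$ be its image under the map $(\om,\la,r,u)\mapsto(\la,\om,ru)$. On $\mathcal C$ we have $\la>0$, and $|\om-1|<\delta$ by Lemma \ref{LemNonlin}.

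If $r>0$, Lemma \ref{LemSol} applies to $ru$. If $r=0$, then $u_k=\la\chi(k\om)S(k\om)D_0u_k$ for all $k$. Lemma \ref{LemLin} shows that $u_k=0$ for $k\ge3$, so $u_1$ is the restriction of a neutral mode of frequency $\om$. This proves (b). If $D_0$ is not a threshold, the points with $\la=1$ have $r>0$, and (a) follows.
\end{proof}

\section{On the hypotheses of Theorem \ref{ThMain}}\label{sec:spec}

We first show that thresholds are exceptional.

\begin{Prop}\label{PropGen}
Fix $\eps$, $\sigma$ and $D_0$ as in (A1). The pairs $(\la,\ga)\in(0,\infty)^2$ for which $\la D_0$ satisfies (A3) and is a threshold form a set of Lebesgue measure zero.
\end{Prop}

\begin{proof}
By Lemma \ref{LemS}, the essential spectral radius of $S(\om)D_0$ is at most $\mu_0:=|D_0/\eps_*|_\infty$. Let $\Sigma$ be the set of pairs $(\om,\mu)$ such that $\om>0$, $|\mu|>\mu_0$ and $\mu$ is an eigenvalue of $S(\om)D_0$. These eigenvalues are isolated and have finite multiplicity. By analytic perturbation theory \cite[Section VII.1.3]{Kato}, $\Sigma$ is a countable union of points and analytic arcs.

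By \eqref{chi} and (A3), $|\la\chi(\om)|^{-1}\ge\ga/\la>\mu_0$. So there is a neutral mode at $\om>0$ if and only if
\[
\Psi(\om,\la,\ga):=\Big(\om,\frac{(\om+i\ga)^2-1}\la\Big)\in\Sigma.
\]
The map $\Psi$ is a local diffeomorphism where $\om^2+\ga^2\ne1$. This part of $\Psi^{-1}(\Sigma)$ is therefore covered by countably many smooth curves, whose projections to the $(\la,\ga)$-plane are null sets. If $\om^2+\ga^2=1$, then each $\ga$ determines $\om$ and leaves only countably many $\la$. Fubini's theorem completes the proof.
\end{proof}

Next we show that a large homogeneous ball is unstable as soon as the gain at frequency $1$ exceeds the absorption.

\begin{Prop}\label{PropBall}
Let $\Om=B(0,\ell)$. Suppose that in $\Om$ the coefficients $\eps$, $\sigma$, $D_0$ are positive scalar constants, independent of $\ell$, which satisfy (A3) and $2D_0>\ga(4+\ga^2)\sigma$. Then for each sufficiently large $\ell$ there is a growing mode, and it persists under small changes of $D_0$ and $\ga$.
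\end{Prop}

\begin{proof}
The function $\eps+i\sigma/z+\chi(z)D_0$ has positive real part on $\HH$. Let $n(z)$ be its principal square root and put $\zeta(z):=zn(z)$. By assumption $\im n(1)^2<0$, so $\im\zeta(1)<0$, whereas $\im\zeta(1+i\eta)\to\infty$ as $\eta\to\infty$. Hence $\zeta_0:=\zeta(z_0)$ is real for some $z_0$ in the open first quadrant. As $|\arg n|<\pi/4$, we have $\zeta_0>0$. Since $\zeta$ is an open map, we may also assume $\zeta'(z_0)\ne0$.

Let $j(y):=y^{-1}\sin y-\cos y$ and $h(y):=e^{iy}(1+i/y)$. Both solve $w''+(1-2y^{-2})w=0$. Consider the divergence-free field
\[
e(x)=\frac{w(|x|)}{|x|^2}(-x_2,x_1,0),\qquad
w(t)=\begin{cases}j(\zeta(z)t),&t<\ell,\\ c\,h(zt),&t>\ell.\end{cases}
\]
For $\im z>0$ it is a growing mode provided $w\in C^1$. A suitable $c$ exists if
\begin{equation}\label{match}
\zeta(z)j'(\zeta(z)\ell)-z\frac{h'(z\ell)}{h(z\ell)}j(\zeta(z)\ell)=0.
\end{equation}
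Let $m$ be the integer part of $\zeta_0\ell/(2\pi)$, and introduce the variable $y=\zeta(z)\ell-2\pi m$ near $z_0$. As $\ell\to\infty$, the left-hand side of \eqref{match} tends to $\zeta_0\sin y+iz_0\cos y$, locally uniformly in $y\in\C$. This function has zeros because $z_0\ne\pm\zeta_0$. Both assertions now follow from Hurwitz's theorem.
\end{proof}

For instance, take $\eps=1$, $\nu\le\ga=10^{-2}$ and $\sigma=D_0=10^{-3}$ in a large ball. Then (A1)--(A4) hold, and the gain is about fifty times the absorption. By Propositions \ref{PropGen} and \ref{PropBall}, Theorem \ref{ThMain}(a) applies to almost all nearby pairs $(D_0,\ga)$.

\begin{Rem}
Absorption can be replaced by a bound on the response of the unpumped body. Suppose that in (A1) we only have $\sigma\ge0$, that $A(z)$ is invertible for real $z\ne0$, and that $\|S(z)\|\le c_S(1+|z|)$ on $\HH$. By \eqref{free} this holds, for example, if $\eps=I$ and $\sigma=0$. Then Theorem \ref{ThMain} remains true with $\delta:=1/2$ and with (A4) replaced by $3c_S|D_0|_\infty\le1$.

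Indeed, for $\re z\ge0$ and $|z-1|\ge1/2$ we have $(1+|z|)|\chi(z)|\le2\sqrt2$, so $\|\chi(z)S(z)\|\,|D_0|_\infty\le2\sqrt2/3<1$. This gives Lemma \ref{LemLin}. Since $\|Nu\|\le\|u\|$, it also gives the bound on $\om$ in Lemma \ref{LemNonlin}. The rest of the proof uses $\sigma_0$ only through the estimate $\|S(z)\|\le C|z|$ for $|z|\ge1/2$. Lossless bodies which trap light strongly at high frequencies are not covered.
\end{Rem}

\section{A remark on the rotating wave approximation}\label{sec:salt}

In the rotating wave approximation, single-frequency solutions to the Maxwell--Bloch equations are described by the SALT equation \cite[Eq.\ (11)]{Esterhazy}. With the conductivity included, it reads
\begin{equation}\label{SALT}
\curl\curl e=\om^2\Big(\eps+\frac{i\sigma}\om+\frac{\Gamma(\om)d_0(x)}{1+|\Gamma(\om)e|^2}\Big)e,\qquad\Gamma(z):=\frac\ga{z-1+i\ga},
\end{equation}
where $d_0$ is the pump in dimensionless units. Modes are now defined by \eqref{mode} with $\Gamma d_0$ in place of $\chi D_0$. There are no higher harmonics, and (A2), (A4) are not needed.

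\begin{Th}\label{ThSALT}
Let $\ga>0$. Suppose that $\eps$, $\sigma$, $d_0$ satisfy (A1), $d_0\ge0$ and $|d_0/\eps_*|_\infty<1$. If there is a growing mode and no neutral mode, then \eqref{SALT} has a nontrivial outgoing solution for some $\om>0$.
\end{Th}

\begin{proof}
For $z=\xi+i\eta$ with $\eta\ge0$ let
\[
g(z):=-\im(z\Gamma(z))=\frac{\ga(\ga\xi+\eta)}{|z-1+i\ga|^2},\qquad
\mathcal K:=\Big\{z:\ \eta\ge0,\ g(z)-\eta\ge\frac{\sigma_0}{|d_0|_\infty}\Big\}.
\]
Since $g\to0$ at infinity and $g\le\eta$ for $\xi\le0$, the set $\mathcal K$ is compact and lies in $\{\xi>0\}$. Choose a half-disc $\cD\supset\mathcal K$ with $a>0$ and $\pa^+\cD\cap\mathcal K=\emptyset$. If $z\in\HH\setminus\mathcal K$ and $\theta:\Om\to[0,1]$ is measurable, then $g\theta d_0<\eta\eps_*+\sigma$ in $\Om$. So by \eqref{energy},
\begin{equation}\label{noSALT}
e=\Gamma(z)S(z)(\theta d_0e)\quad\text{implies}\quad e=0.
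\end{equation}
We apply Theorem \ref{ThAbs} with $\KK=\{1\}$, $T(z):=\Gamma(z)S(z)d_0$ and
\[
F(\om,r,u):=\Gamma(\om)S(\om)\frac{d_0u}{1+r^2|\Gamma(\om)u|^2}.
\]
The map $v\mapsto v/(1+|v|^2)$ is $1$-Lipschitz on $\C^3$, and $|\Gamma|\le1$ on $\HH$. Hence the splitting $S=S_0+(S-S_0)$ gives (I1) and (I2). Conditions (I3)--(I5) follow from \eqref{noSALT}, the bound $\|F(\om,r,u)\|\le C/r$ and the existence of a growing mode. We obtain a solution to \eqref{FP} with $\la=1$, and $r>0$ because there is no neutral mode. The outgoing extension of $ru$ solves \eqref{SALT}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J.C. Alexander, J.A. Yorke: Global bifurcations of periodic orbits, Amer. J. Math. 100 (1978), 263--292.

\bibitem{BM} T. Bartsch, J. Mederski: Ground and bound state solutions of semilinear time-harmonic Maxwell equations in a bounded domain, Arch. Ration. Mech. Anal. 215 (2015), 283--306.

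\bibitem{CLV} M.R. C\^andido, J. Llibre, C. Valls: New symmetric periodic solutions for the Maxwell--Bloch differential system, Math. Phys. Anal. Geom. 22 (2019).

\bibitem{Cerjan} A. Cerjan, A. Oskooi, S.-L. Chua, S.G. Johnson: Modeling lasers and saturable absorbers via multilevel atomic media in the Meep FDTD software: Theory and implementation, arXiv:2007.09329.

\bibitem{CK} D. Colton, R. Kress: Inverse Acoustic and Electromagnetic Scattering Theory, 4th ed., Springer, 2019.

\bibitem{DoRo} T. Dohnal, G. Romani: Eigenvalue bifurcation in doubly nonlinear problems with an application to surface plasmon polaritons, NoDEA Nonlinear Differential Equations Appl. 28 (2021), no. 9.

\bibitem{DR} P. Donnat, J. Rauch: Global solvability of the Maxwell--Bloch equations from nonlinear optics, Arch. Ration. Mech. Anal. 136 (1996), 291--303.

\bibitem{Dumas} \'E. Dumas: Global existence for Maxwell--Bloch systems, J. Differential Equations 219 (2005), 484--509.

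\bibitem{DZ} S. Dyatlov, M. Zworski: Mathematical Theory of Scattering Resonances, Amer. Math. Soc., 2019.

\bibitem{Esterhazy} S. Esterhazy, D. Liu, M. Liertzer, A. Cerjan, L. Ge, K.G. Makris, A.D. Stone, J.M. Melenk, S.G. Johnson, S. Rotter: Scalable numerical approach for the steady-state ab initio laser theory, Phys. Rev. A 90 (2014), 023816.

\bibitem{FM} F. Fagnola, C.M. Mora: Supercritical Poincar\'e--Andronov--Hopf bifurcation in a mean field quantum laser equation, arXiv:1803.00875.

\bibitem{Haken} H. Haken: Laser Theory, Springer, 1984.

\bibitem{IV} J. Ize, A. Vignoli: Equivariant Degree Theory, de Gruyter, 2003.

\bibitem{Jochmann} F. Jochmann: Convergence to stationary states in the Maxwell--Bloch system from nonlinear optics, Quart. Appl. Math. 60 (2002), 317--339.

\bibitem{Kato} T. Kato: Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

\bibitem{KR} I. Kmit, L. Recke: Hopf bifurcation for semilinear dissipative hyperbolic systems, J. Differential Equations 257 (2014), 264--309.

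\bibitem{Komech} A.I. Komech: On periodic solutions for the Maxwell--Bloch equations, Phys. D 475 (2025), 134581.

\bibitem{KK} A.I. Komech, E.A. Kopylova: On single-frequency asymptotics for the Maxwell--Bloch equations: pure states, arXiv:2603.17888.

\bibitem{KWX} W. Krawcewicz, J. Wu, H. Xia: Global Hopf bifurcation theory for condensing fields and neutral equations with applications to lossless transmission problems, Canad. Appl. Math. Quart. 1 (1993), 167--220.

\bibitem{Lamb} W.E. Lamb: Theory of an optical maser, Phys. Rev. 134 (1964), A1429--A1450.

\bibitem{MSS} J. Mederski, J. Schino, A. Szulkin: Multiple solutions to a nonlinear curl-curl problem in $\R^3$, Arch. Ration. Mech. Anal. 236 (2020), 253--288.

\bibitem{TSC} H.E. T\"ureci, A.D. Stone, B. Collier: Self-consistent multimode lasing theory for complex or random lasing media, Phys. Rev. A 74 (2006), 043822.

\bibitem{Whyburn} G.T. Whyburn: Topological Analysis, Princeton Univ. Press, 1958.

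\bibitem{XM} J. Xin, J. Moloney: Global weak solutions and attractors of the three dimensional Maxwell--Bloch two level laser systems, Comm. Math. Phys. 179 (1996), 511--528.

\end{thebibliography}

\end{document}
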